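\documentclass[11pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The Kolmogorov cascade without positivity.\\
Regularity and anomalous dissipation\\ for a Hamiltonian dyadic model.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With complex amplitudes the dyadic model is Hamiltonian and preserves
volume, and its energy flux has no sign. We find a Lyapunov function for
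the viscous system, in a range of parameters containing the scaling of
the three-dimensional Navier-Stokes equations. It shows that all
Leray-Hopf solutions are smooth at positive times and that, under a
constant force, they converge to the Kolmogorov state at a rate
independent of viscosity and initial condition. With white noise on the
first component we obtain the zeroth law of turbulence and two-sided
Kolmogorov bounds for moments of order up to four. By a second argument
we prove the zeroth law for all solutions of all real conservative shell
models in a neighbourhood of the dyadic one.
\end{abstract}

\section*{Introduction}

The Euler equations are reversible and, at least formally, they conserve
energy and volume in phase space. Nevertheless a slightly viscous fluid
stirred at large scales is believed to send its energy irreversibly to
high frequencies. Two quantitative forms of this belief are basic. The
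\emph{zeroth law} says that as the viscosity $\nu$ vanishes, with the
force fixed, the energy stays bounded and the dissipation rate $\eps$
stays away from zero. \emph{Kolmogorov's law} says that the amplitude at
frequency $k$ is of order $\eps^{1/3}k^{-1/3}$. Shell models, which keep
one amplitude $X_n$ for each octave of frequencies, were introduced to
study these laws~\cite{Bif}.

The nonlinear shell model for which they have been proved is the dyadic
model~\cite{DesNov,KatPav}, with coefficients $k_n=2^{\beta n}$, and the
proofs concern its positive solutions. Without viscosity these lose all
their energy~\cite{BFM2} or, if forced, converge to the Kolmogorov
state~\cite{CFP}. The zeroth law was obtained in~\cite{CheFri} for a
constant force and in~\cite{FGV} for white noise on the first component,
the other components being positive. Barbato and Morandin~\cite{BarMor}
proved that positive inviscid solutions are unique and satisfy
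$\sup_nn^{-a}k_n^{1/3}X_n(t)<\infty$ for $a>1/3$ and a.e.\ $t$, and that
real Leray-Hopf solutions with positive first component eventually become
positive; see also~\cite{CheZay}. With dissipation $\nu2^{2n}X_n$,
positive solutions are smooth for $\beta\leq5/2$~\cite{BMR}, and for
$\beta\leq3$ if they start smooth~\cite{Zha}, while they can blow up for
$\beta>3$~\cite{Che}. The value $\beta=5/2$ corresponds to
three-dimensional fluids. We refer to~\cite{CDF} for a survey.

For a positive solution the flux through every shell points to high
frequencies at every time, so the direction of the cascade is given in
advance. This structure is fragile, since arbitrarily small changes of
the nonlinearity destroy it. Moreover the real dyadic model does not
preserve volume, so that an attractor is less surprising there than for
Euler. Beyond the positive setting, blow-up is known for some mixtures of
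the dyadic and Obukhov models~\cite{JeoLi} and for some solutions of the
volume-preserving GOY and Sabra models~\cite{Kim}, but blow-up does not
imply dissipation. Anomalous dissipation is known for linear shell
models~\cite{MSV}, and for GOY and Sabra with a multiplicative noise
acting on all scales~\cite{BarMor2}. We know of no proof of the zeroth
law for a nonlinear volume-preserving shell model forced only at the
largest scale, or for an open set of shell models.

In this paper we give one of each. Our main object is the dyadic model
with complex amplitudes, system~\eqref{e:model} below. It is the
frequency doubling chain studied in~\cite{VSBF,FKV}, and for $\beta=1$ it
is the Burgers equation on the dyadic logarithmic lattice~\cite{CamMai}.
It is Hamiltonian, preserves volume, and contains the real model as an
invariant subspace. Its inviscid version has stationary solutions of
finite energy with positive, negative and zero flux. The direction of the
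cascade must therefore be selected by viscosity, by a mechanism that does
not weaken as $\nu\to0$.

Section~\ref{s:lyap} exhibits this mechanism as a cubic Lyapunov
function. It is a weighted sum of gaps in Young's inequality, one for
each shell, in the spirit of the composite Lyapunov functions of singular
perturbation theory~\cite{SabKha}. The special role of the weights
$2^{-n}$ in the dyadic model was used before, for positive solutions and
for other quantities, in~\cite{BFM1,BarMor,Zha}.
Sections~\ref{s:reg}--\ref{s:inv} draw the consequences.
Section~\ref{s:pert} treats general real models. It uses a functional
built on products of neighbouring components, as in~\cite{Che,CFP}, here
taken at the level of the energy and adapted to changes of sign.

Our results on the complex model hold for the dissipation $\nu2^{2n}X_n$
when $2.32\leq\beta\leq2.59$, in particular for $\beta=5/2$, and for
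suitable other dissipations for every $\beta\geq2.32$
(Definition~\ref{d:adm}). They are Theorems~\ref{t:reg}, \ref{t:const},
\ref{t:noise} and~\ref{t:inv}. With constants independent of $\nu$ and
of the initial condition, they give the following.
\begin{enumerate}
\item Every Leray-Hopf solution is smooth for $t>0$.
\item For a constant force $f$, possibly zero,
$\|X(t)-X^*\|\leq Ct^{-1}e^{-c\sqrt{|f|}\,t}$, where $X^*$ is stationary.
As $\nu\to0$, $k_n^{1/3}|X_n^*|\to|f|^{1/2}$ and the mean dissipation
tends to $2^{-\beta/3}|f|^{3/2}$.
\item For white noise of power $\eps$, every stationary solution
satisfies $\E|X_n|^p\asymp(\eps/k_n)^{p/3}$ in the whole inertial range,
for $0<p\leq4$, and its mean energy stays bounded as $\nu\to0$.
\item For every vanishing viscosity limit, $\lim_nk_n^{1/3}|X_n(t)|$
exists for a.e.\ $t$, and its cube is a fixed multiple of the rate at
which energy is lost.
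\end{enumerate}
For real models and $\beta\geq1$, Theorem~\ref{t:pert} adds:
\begin{enumerate}\setcounter{enumi}{4}
\item The zeroth law holds for data of any sign after any small,
conservative, scale invariant perturbation of finite range of the
nonlinearity.
\end{enumerate}
The complex model does need a lower bound on $\beta$: our estimates are
false for $\beta<3/2$ (Proposition~\ref{p:small}). We leave open the
intermediate values of $\beta$ and the uniqueness of the inviscid limit.
The GOY and Sabra models themselves are not covered.

\section{Model}

Let $H=l^2(\C)$, with norm $\|\cdot\|$. We identify $\C$ with $\R^2$, so
that $x\cdot y=\re(x\bar y)$, and gradients refer to this scalar product.
Given $\alpha,\beta>0$, $\nu\geq0$ and $f\in\C$, we study
\begin{equation}\label{e:model}
\dot X_n=k_{n-1}X_{n-1}^2-k_n\bar X_nX_{n+1}-\gamma_nX_n+f\delta_{n1},
\qquad n\geq1,\quad t\geq0,
\end{equation}
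where $X_0=0$, $k_n=2^{\beta n}$ and $\gamma_n=\nu2^{2\alpha n}$. The
dissipation rate and the flux through shell $n$ are
\[
\eps(X)=\sum_{n\geq1}\gamma_n|X_n|^2,\qquad
\Pi_n(X)=k_n\re(X_n^2\bar X_{n+1}).
\]

\begin{defi}
A weak solution is a sequence of $C^1$ functions
solving~\eqref{e:model}. For $\nu>0$ we call it Leray-Hopf if $X(0)\in H$
and
\begin{equation}\label{e:LH}
\tfrac12\|X(t)\|^2+\int_s^t\eps(X)
\leq\tfrac12\|X(s)\|^2+\int_s^tf\cdot X_1
\end{equation}
for $s=0$ and a.e.\ $s>0$, and all $t\geq s$. We call it smooth on an
interval if, for every $\theta>0$, $\sup_n\theta^{-n}|X_n|$ is locally
bounded there.
\end{defi}

Leray-Hopf solutions exist for every initial condition in $H$, by the
usual Galerkin argument~\cite{Che}, in which signs and phases play no
part. The next statement is a direct computation.

\begin{prp}\label{p:basic}
For $\nu=f=0$, system~\eqref{e:model} reads
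\[
\dot X_n=i\,2^n\frac{\partial\cH}{\partial\bar X_n},\qquad
\cH(X)=\sum_{n\geq1}2^{-n}k_n\im(X_n^2\bar X_{n+1}),
\]
and its $n$-th component has zero divergence with respect to
$X_n\in\R^2$. In general, a weak solution satisfies
\begin{equation}\label{e:balance}
\frac12\frac d{dt}\sum_{n\leq N}|X_n|^2
=f\cdot X_1-\Pi_N-\sum_{n\leq N}\gamma_n|X_n|^2,
\end{equation}
and for $a>0$, $aX(at)$ is a weak solution with parameters $a\nu$ and
$a^2f$.
\end{prp}

We will mostly use variables in which the Kolmogorov spectrum is flat.
Put
\[
\mu=2^{2\beta/3},\qquad r=2^{2\alpha}/\mu,\qquad d_n=\nu r^n,\qquad
Y_n=\mu^{(n-1)/2}X_n\quad(n\geq1),
\]
and let $Y_0$ be a constant such that $\mu Y_0^2=f$. Then
\begin{equation}\label{e:Y}
\dot Y_n=\mu^n\bigl(Y_{n-1}^2-\bar Y_nY_{n+1}-d_nY_n\bigr),\qquad n\geq1,
\end{equation}
and
\[
k_n^{1/3}X_n=\mu^{1/2}Y_n,\qquad
\Pi_n=\mu\re(Y_n^2\bar Y_{n+1}),\qquad
\eps=\mu\sum_{n\geq1}d_n|Y_n|^2.
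\]
For example, let $\nu=0$, $\psi\in\R$ and $Y_n=e^{i\theta_n}$, where
$\theta_0=0$ and $\theta_{n+1}=2\theta_n+(-1)^n\psi$. This is a
stationary solution of finite energy, with flux $\mu\cos\psi$. For
$\psi=\pi/2$ the force does no work and nothing is dissipated. We will
see that viscosity selects $\psi=0$.

\begin{defi}\label{d:adm}
Let $K=3+2\sqrt2$. The pair $(\alpha,\beta)$ is admissible if $\mu>K/2$,
$1<r\leq2$ and $\mu r^3>K$; equivalently, if
\[
\beta>\tfrac32\log_2\tfrac K2=2.314\ldots,\qquad
\max\Bigl\{\frac\beta3,\ \frac{2\beta}9+\frac{\log_2K}6\Bigr\}
<\alpha\leq\frac\beta3+\frac12.
\]
\end{defi}

The interval for $\alpha$ is never empty. The pair $(1,5/2)$ is
admissible, since then $\mu=2^{5/3}>3$ and $r^3=2$. In
Sections~\ref{s:lyap}--\ref{s:inv}, unless otherwise stated, we fix an
admissible pair and a number $w$ with
\begin{equation}\label{e:w}
\max\{\tfrac12,r^{-3}\}<w<\mu/K.
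\end{equation}
In particular $\mu>2$, $\mu w>1$ and $w<\mu$. The letters $c,C$ denote
positive constants depending only on $\alpha$, $\beta$ and $w$.

\section{The Lyapunov function}\label{s:lyap}

High shells are faster than low ones. If $Y_{n-1}$ were frozen at a value
$x$, one would expect $Y_n$ to settle at a value $S_n(x)$ with the phase
of $x^2$. We begin by constructing the modulus $b_n(|x|)$ of this
response. The upper bound below is a version of the monotonicity of the
fixed point found in~\cite{CheFri}.

\begin{lem}\label{l:b}
For $\nu\geq0$ there are non-decreasing, $2$-Lipschitz functions
$b_n:[0,\infty)\to[0,\infty)$, $n\geq1$, such that, with
$m_n:=b_{n+1}+d_n$,
\begin{equation}\label{e:b}
b_n(s)\,m_n(b_n(s))=s^2,\qquad
s-\tfrac12d_n\leq b_n(s)\leq s,\qquad m_n(s)\geq s.
\end{equation}
\end{lem}
\begin{proof}
Fix $N$, put $b_{N+1}(s)=s$, and for $n=N,\dots,1$ define $b_n(s)$ as the
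unique $t\geq0$ with $t\,m_n(t)=s^2$. These functions are increasing, and
$C^1$ on $(0,\infty)$. Suppose that the two-sided bound holds for
$b_{n+1}$. Since $d_{n+1}\leq2d_n$, we have $t\leq m_n(t)\leq t+d_n$ for
all $t$. For $t=b_n(s)$ this gives $t^2\leq s^2\leq(t+d_n/2)^2$, which is
the two-sided bound for $b_n$. Moreover $m_n(t)=s^2/t\geq s$, so
\[
b_n'(s)=\frac{2s}{m_n(t)+t\,m_n'(t)}\leq2.
\]
Now let $N\to\infty$ along a diagonal subsequence, using the
Arzel\`a-Ascoli theorem.
\end{proof}

Fix such a family. For $x,y\in\C$ let
\[
G_n(y)=m_n(|y|)\,y,\qquad S_n(x)=b_n(|x|)\frac{x^2}{|x|^2},\qquad
S_n(0)=0,
\]
so that $G_n(S_n(x))=x^2$, and define
\[
L_n(x,y)=\int_0^{|y|}s\,m_n(s)\,ds+2\int_0^{|x|}s\,b_n(s)\,ds
-\re(x^2\bar y).
\]
For $\nu=0$ this is just $\frac13|y|^3+\frac23|x|^3-\re(x^2\bar y)$. The
function $L_n$ is $C^1$, with
\begin{equation}\label{e:grad}
\nabla_yL_n=G_n(y)-x^2,\qquad\nabla_xL_n=2\bar x\,(S_n(x)-y).
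\end{equation}
To a sequence $Y$ we associate
\begin{gather*}
g_n=Y_{n-1}^2-G_n(Y_n),\qquad e_n=|Y_n-S_n(Y_{n-1})|,\\
\cL=\sum_{n\geq1}w^nL_n(Y_{n-1},Y_n),\qquad
D=\sum_{n\geq1}(\mu w)^n|g_n|^2.
\end{gather*}

\begin{thm}\label{t:lyap}
We have $\cL\geq0$. On any interval where a solution is smooth,
\begin{equation}\label{e:Hthm}
\frac{d\cL}{dt}\leq-cD.
\end{equation}
If it is smooth on $(0,\infty)$, then for all $t>0$,
\begin{equation}\label{e:decay}
\cL(t)+\int_t^\infty D\leq Ct^{-3}e^{-c\sqrt{|f|}\,t}.
\end{equation}
\end{thm}

The proof rests on Lemmas~\ref{l:one} and~\ref{l:sum}. Let
$\kappa=(1+\sqrt2)/2$, so that $4\kappa^2=K$ and $4\kappa(\kappa-1)=1$.

\begin{lem}\label{l:one}
Let $x,y\in\C$, $g=x^2-G_n(y)$ and $e=|y-S_n(x)|$. Then
\begin{gather}
e^2\leq2|g|,\qquad d_ne\leq|g|,\qquad
\tfrac16e^3\leq L_n(x,y)\leq|g|\,e,\label{e:one}\\
|x|\,e\leq\kappa|g|.\label{e:key}
\end{gather}
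\end{lem}
\begin{proof}
We drop the index $n$. For $y,z\in\C$,
\[
(G(y)-G(z))\cdot(y-z)
=\frac{m(|y|)+m(|z|)}2|y-z|^2+\frac{m(|y|)-m(|z|)}2\bigl(|y|^2-|z|^2\bigr).
\]
The last term is non-negative and $m(s)\geq\max\{s,d\}$. Hence the
left-hand side is at least $\frac12|y-z|^3$, and at least $d|y-z|^2$.
From now on $z=S(x)$, so that $g=G(z)-G(y)$. The first two inequalities
follow.

Both gradients in~\eqref{e:grad} vanish on the Lipschitz path
$s\mapsto(sx,S(sx))$, so $L(x,z)=L(0,0)=0$. Therefore
\[
L(x,y)=\int_0^1\bigl(G(z+s(y-z))-G(z)\bigr)\cdot(y-z)\,ds.
\]
The integrand is at least $\frac12s^2e^3$. It is non-decreasing in $s$,
and so at most $|g|e$. This proves~\eqref{e:one}.

For~\eqref{e:key} we may suppose $a:=|x|>0$. Let $t=|z|$ and $s=|y|$;
then $t\,m(t)=a^2$ and $t\leq a\leq m(t)$. For fixed moduli,
$\kappa^2|g|^2-a^2e^2$ is an affine function of the cosine of the angle
between $y$ and $z$. It is thus enough to consider the angles $0$ and
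$\pi$. In the first case, as $m$ is non-decreasing,
\[
|g|=|t\,m(t)-s\,m(s)|\geq m(t)|t-s|\geq ae.
\]
In the second case,
\[
\kappa|g|=\kappa\bigl(a^2+s\,m(s)\bigr)\geq\kappa(a^2+s^2)\geq a(a+s)
\geq a(t+s)=ae,
\]
because the form $(\kappa-1)a^2-as+\kappa s^2$ has zero discriminant.
\end{proof}

\begin{lem}\label{l:sum}
For every sequence $Y$ and every $n\geq1$,
\begin{gather}
e_n\leq Cw^{-n/3}\cL^{1/3},\qquad e_n\leq C(\mu w)^{-n/4}D^{1/4},
\label{e:en}\\
-e_n-\tfrac12d_n\leq|Y_n|-|Y_{n-1}|\leq e_n,\label{e:step}\\
\cL^{4/3}+|Y_0|\,\cL\leq CD.\label{e:LD}
\end{gather}
\end{lem}
\begin{proof}
We have $|g_n|\leq(\mu w)^{-n/2}D^{1/2}$. Then~\eqref{e:en} follows
from~\eqref{e:one}, and~\eqref{e:step} from~\eqref{e:b}. Also
by~\eqref{e:one}, and since $w<\mu$,
\[
\cL\leq\sum_nw^n|g_n|e_n\leq CD^{1/2}\sup_ne_n.
\]
This gives $\cL\leq CD^{3/4}$. Summing~\eqref{e:step}, and using $r>1$
and $\mu w>1$, we find $|Y_0|\leq|Y_{n-1}|+Cd_n+CD^{1/4}$. Multiply by
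$e_n$ and use~\eqref{e:key}, \eqref{e:one} and~\eqref{e:en} for the three
terms. The result is $|Y_0|e_n\leq CD^{1/2}$, whence $|Y_0|\cL\leq CD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lyap}]
Non-negativity is contained in~\eqref{e:one}. Let
$p_n=\bar Y_n(S_{n+1}(Y_n)-Y_{n+1})$. Since
$\bar yS_{n+1}(y)=b_{n+1}(|y|)y$, equations~\eqref{e:Y}
and~\eqref{e:grad} give
\[
\dot Y_n=\mu^n(g_n+p_n),\qquad\nabla_{Y_n}\cL=-w^n(g_n-2wp_n).
\]
Smoothness allows us to differentiate term by term, so
\[
-\frac{d\cL}{dt}
=\sum_{n\geq1}(\mu w)^n\bigl(|g_n|^2-(2w-1)\,g_n\cdot p_n-2w|p_n|^2\bigr).
\]
By~\eqref{e:key}, $|p_n|=|Y_n|e_{n+1}\leq\kappa|g_{n+1}|$. Hence
$\sum_n(\mu w)^n|p_n|^2\leq\xi^2D$ with $\xi=\kappa/\sqrt{\mu w}$, and the
Cauchy-Schwarz inequality yields
\[
-\frac{d\cL}{dt}\geq\bigl(1-(2w-1)\xi-2w\xi^2\bigr)D=(1+\xi)(1-2w\xi)D.
\]
By~\eqref{e:w}, $2w\xi=\sqrt{Kw/\mu}<1$. This proves~\eqref{e:Hthm}.

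By~\eqref{e:LD} we have $\cL'\leq-c\cL^{4/3}$ on $(0,\infty)$, so
$\cL(t/2)\leq Ct^{-3}$ whatever the behaviour at time zero. We also have
$\cL'\leq-c|Y_0|\cL$, which we use on $[t/2,t]$. Finally
$\int_t^\infty D\leq C\cL(t)$ by~\eqref{e:Hthm}.
\end{proof}

\section{Regularity}\label{s:reg}

For $(\alpha,\beta)=(1,5/2)$ the energy is supercritical, as it is for
Navier-Stokes. The function $\cL$ is instead subcritical, and this is the
purpose of the condition $w>r^{-3}$.

\begin{thm}\label{t:reg}
Let $\nu>0$. Every Leray-Hopf solution is smooth on $(0,\infty)$, and
hence satisfies~\eqref{e:decay}. If $k_n^{1/3}X_n(0)\to0$, it is the only
Leray-Hopf solution with that initial condition, and~\eqref{e:LH} is an
equality for all $0\leq s\leq t$.
\end{thm}

We first record the local theory, in a form which also covers additive
noise. As usual $c_0$ is the space of sequences tending to zero, with the
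supremum norm.

\begin{lem}\label{l:local}
Let $\nu>0$, $Y(0)\in c_0$, and let $h$ be continuous with $h(0)=0$. The
system
\[
Y_n(t)=e^{-\gamma_nt}Y_n(0)
+\mu^n\int_0^te^{-\gamma_n(t-s)}(Y_{n-1}^2-\bar Y_nY_{n+1})\,ds
+h(t)\delta_{n1}
\]
has a unique maximal solution in $C([0,T);c_0)$, which depends
continuously on $Y(0)$. It is smooth on $(0,T)$. If $T<\infty$, then
$\cL$ is unbounded near $T$.
\end{lem}
\begin{proof}
We have $\mu^n\int_0^te^{-\gamma_ns}ds\leq\min\{\mu^nt,1/d_n\}$, which
tends to zero with $t$ uniformly in $n$. The contraction principle gives
the first claim, with an existence time controlled by the supremum norm.

Suppose that $|Y_n|\leq M\theta^n$ on some interval $[t_0,t_2)$, with
$0<\theta<r$, and let $t_0<t_1<t_2$. For $n\geq2$ and $t\in[t_1,t_2)$,
\[
|Y_n(t)|\leq M\theta^ne^{-\gamma_n(t_1-t_0)}
+M^2(\theta^{-2}+\theta)\frac{\theta^{2n}}{d_n}\leq M'(\theta^2/r)^n.
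\]
Each such step squares the ratio $\theta/r$. By iteration a bound of this
form holds on $[t_1,t_2)$ for every $\theta>0$. Starting from $\theta=1$
we get smoothness.

If $\cL$ is bounded near $T<\infty$, then~\eqref{e:en} and~\eqref{e:step}
give $|Y_n|\leq M\theta^n$ there for any $\theta>\max\{1,w^{-1/3}\}$.
By~\eqref{e:w} we can take $\theta<r$. Then $Y$ is bounded in $c_0$ near
$T$ and can be continued, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Let $s$ be a time from which~\eqref{e:LH} holds and at which
$Y(s)\in c_0$. Almost every $s$ qualifies, because $\eps(X)$ is locally
integrable. Let $\tilde X$ be the solution given by Lemma~\ref{l:local},
with $h=0$, starting from $X(s)$ at time $s$. It is global
by~\eqref{e:Hthm}. Its flux $\Pi_N$ tends to zero locally uniformly, so
it satisfies the energy equality. It remains to show that $Z=X-\tilde X$
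vanishes.

Fix a bounded time interval; below, $M$ may depend on it and on the
solutions. We have $k_n|\tilde X_n|\leq M\mu^n$. In the equation for
$Z_n$, the terms bilinear in $Z$ and $\tilde X$ are therefore bounded by
$M\mu^n(|Z_{n-1}|+|Z_n|+|Z_{n+1}|)$. Hence
\[
\frac12\sum_{n\leq N}|Z_n(t)|^2\leq\int_s^t\Bigl(-\Pi_N(Z)
+M\mu^N|Z_{N+1}|^2+\sum_{n\leq N}(M\mu^n-\gamma_n)|Z_n|^2\Bigr).
\]
For the same reason,
\[
|\Pi_N(Z)-\Pi_N(X)|+\mu^N|Z_{N+1}|^2
\leq M\sum_{j=N}^{N+1}\bigl(|Y_j|^2+|\tilde Y_j|^2\bigr),
\]
and the time integral of the right-hand side tends to zero as
$N\to\infty$. Comparing~\eqref{e:balance} with~\eqref{e:LH}, we see that
$\lim_N\int_s^t\Pi_N(X)\geq0$. Finally $M\mu^n-\gamma_n$ is bounded
above, as $r>1$. Thus $\|Z(t)\|^2\leq M'\int_s^t\|Z\|^2$, and $Z=0$.
\end{proof}

\section{Constant force}

\begin{thm}\label{t:const}
Let $\nu>0$ and $f\in\C$. There is a smooth stationary solution $X^*$
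such that every Leray-Hopf solution satisfies
\begin{gather}
\|X(t)-X^*\|\leq Ct^{-1}e^{-c\sqrt{|f|}\,t}\qquad\text{for all }t>0,
\label{e:attract}\\
\lim_{t\to\infty}\int_t^{t+1}\eps(X)=\eps(X^*).\label{e:meandiss}
\end{gather}
Moreover
\begin{gather}
|f|^{1/2}-C\nu r^n\leq k_n^{1/3}|X_n^*|\leq|f|^{1/2},\label{e:K41}\\
2^{-\beta/3}|f|^{3/2}-\nu|f|\leq\eps(X^*)\leq2^{-\beta/3}|f|^{3/2}.
\label{e:zeroth}
\end{gather}
\end{thm}
\begin{proof}
Put $Y_0^*=Y_0$ and $Y_n^*=S_n(Y_{n-1}^*)$. All $g_n$ and $p_n$ vanish on
this sequence, so it is stationary. By~\eqref{e:b} it
satisfies~\eqref{e:K41} and $|Y_n^*|\leq|Y_{n-1}^*|^2/d_n$, so it is
smooth. By~\eqref{e:balance},
$\eps(X^*)=f\cdot X_1^*=|f|\,b_1(|Y_0|)$. This gives~\eqref{e:zeroth},
because $d_1\leq2\nu$.

Let $X$ be a Leray-Hopf solution and $\lambda=\cL(t)^{1/3}$.
By~\eqref{e:en}, $e_n\leq C2^{n/3}\lambda$. In polar coordinates $S_n$
stretches the radial and the angular direction by $b_n'(s)\leq2$ and
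$2b_n(s)/s\leq2$, so it is $2$-Lipschitz. Therefore
$|Y_n-Y_n^*|\leq e_n+2|Y_{n-1}-Y_{n-1}^*|$. Together with~\eqref{e:step}
this gives
\[
|Y_n-Y_n^*|\leq C\min\bigl\{2^n\lambda,\ |Y_0|+2^{n/3}\lambda\bigr\}
\leq C2^{n/2}\bigl(\lambda+\sqrt{\lambda|Y_0|}\bigr).
\]
Since $\mu>2$, we get $\|X(t)-X^*\|^2\leq C(\lambda^2+\lambda|Y_0|)$. Now
use~\eqref{e:decay}, and absorb a factor $|Y_0|t$ in the exponential, to
obtain~\eqref{e:attract}. Finally~\eqref{e:meandiss} follows
from~\eqref{e:attract} and the energy equality at positive times.
\end{proof}

Taking $f=0$ and using the energy equality of Theorem~\ref{t:reg}, we
find that every non-zero regular initial condition dissipates anomalously
in finite time.

\begin{cor}
If $f=0$ and $k_n^{1/3}X_n(0)\to0$, then for all $\nu>0$ and $T>0$ the
Leray-Hopf solution satisfies
\[
\int_0^T\eps(X)\geq\tfrac12\|X(0)\|^2-CT^{-2}.
\]
\end{cor}

\section{Random force}

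We now take $f=0$ and add $\sigma\,dW$ to the equation for $X_1$, where
$\sigma>0$ and $W$ is a standard Brownian motion in $\R^2=\C$. The noise
feeds $\frac12\|X\|^2$ at the mean rate $\sigma^2$. Solutions are those
of Lemma~\ref{l:local}, with
$h(t)=\sigma\int_0^te^{-\gamma_1(t-s)}dW(s)$. Here the dissipation is
prescribed, and the zeroth law is the statement that the energy does not
grow as $\nu\to0$.

\begin{thm}\label{t:noise}
Let $0<\nu\leq\sigma^{2/3}$. Solutions with $Y(0)\in c_0$ are almost
surely global, and there is an invariant probability measure on $c_0$.
Under every such measure,
\begin{equation}\label{e:noise1}
\E\,\eps(X)=\sigma^2,\qquad\E\|X\|^2\leq C\sigma^{4/3},\qquad
\E\sup_nk_n^{4/3}|X_n|^4\leq C\sigma^{8/3}.
\end{equation}
For $0<p\leq4$ and all $n$ with $\nu r^n\leq c\sigma^{2/3}$,
\begin{equation}\label{e:noise2}
c\,(\sigma^2/k_n)^{p/3}\leq\E|X_n|^p\leq C(\sigma^2/k_n)^{p/3}.
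\end{equation}
\end{thm}

The condition on $n$ reads $\gamma_n\leq c\sigma^{2/3}k_n^{2/3}$, so it
reaches, up to a constant, the dissipation scale predicted by dimensional
analysis.

\begin{proof}
The rescaling of Proposition~\ref{p:basic} changes $\sigma$ into
$a^{3/2}\sigma$, so we may suppose $\sigma=1$ and $\nu\leq1$.

\smallskip\emph{Step 1. It\^o's formula.}
The components $Y_n$, $n\geq2$, are $C^1$ in time. The part of $\cL$
which involves $Y_1$ is $\Phi(Y_1)-w^2\re(Y_1^2\bar Y_2)$, where
\[
\nabla\Phi(y)=\bigl((w+2w^2)\,b_2(|y|)+wd_1\bigr)y.
\]
The second term is harmonic in $Y_1$. The gradient of $\Phi$ is locally
Lipschitz, and $\Delta\Phi\leq C(1+|y|)$ a.e. Apply It\^o's formula to a
mollification of $\Phi$ and pass to the limit. The computation in
Theorem~\ref{t:lyap} then bounds the drift of $\cL$ by
$-cD+C(1+|Y_1|)$. Since $Y_0=0$, we have $|Y_1|=e_1\leq CD^{1/4}$. Thus,
at positive times before the maximal time $T$,
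\begin{equation}\label{e:ito}
d\cL\leq(C-cD)\,dt+\nabla_{Y_1}\cL\cdot dW.
\end{equation}

\emph{Step 2. Existence.}
Fix $t_0>0$ and $R<R'$. On the event $\Omega'=\{T>t_0,\ \cL(t_0)\leq R\}$
let $\tau$ be the first time after $t_0$ at which $\cL=R'$. By
Lemma~\ref{l:local}, $T<\infty$ implies $\tau<T$. By~\eqref{e:ito},
$R'\,\mathbb P(\Omega'\cap\{\tau\leq t\})\leq R+Ct$. Letting
$R'\to\infty$, then $R\to\infty$ and $t_0\to0$, we get $T=\infty$ a.s.

Continuous dependence gives the Feller property on $c_0$. For the
solution starting from zero, the energy balance gives
$\E\int_0^t\eps\leq t$. The sublevel sets of $\eps$ are compact in $c_0$,
since $d_n\to\infty$. The Krylov-Bogoliubov theorem provides an invariant
measure.

\smallskip\emph{Step 3. Upper bounds.}
Consider any stationary solution. It is smooth, so $\cL<\infty$ a.s.
Compose~\eqref{e:ito} with the bounded, increasing and concave function
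$s\mapsto s/(1+\eta s)$. After localization, stationarity gives
$c\,\E[D(1+\eta\cL)^{-2}]\leq C$. Letting $\eta\downarrow0$ we obtain
$\E D\leq C$. By~\eqref{e:en} and~\eqref{e:step},
$M:=\sup_n|Y_n|\leq CD^{1/4}$. This proves the upper bounds
in~\eqref{e:noise1} and~\eqref{e:noise2}.

\smallskip\emph{Step 4. Lower bounds.}
The mean energy balance of the first $n$ shells is
\[
\E\,\Pi_n+\mu\sum_{j\leq n}d_j\,\E|Y_j|^2=1.
\]
We have $\Pi_n\to0$ a.s.\ and $|\Pi_n|\leq\mu M^3$, so $\E\,\eps=1$. The
sum is at most $C\nu r^n$. If $\nu r^n$ is small enough, it follows that
\[
\tfrac12\leq\E\,\Pi_n\leq\mu\,\E\bigl[|Y_n|M^2\bigr]
\leq C\bigl(\E|Y_n|^2\bigr)^{1/2}.
\]
Since $\E|Y_n|^4\leq C$, the Paley-Zygmund inequality gives
$\mathbb P(|Y_n|\geq c)\geq c$, and~\eqref{e:noise2} follows.
\end{proof}

\section{The inviscid limit}\label{s:inv}

We return to a constant force. Fix $x\in H$ and $f\in\C$, and let $X^\nu$
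be Leray-Hopf solutions starting from $x$. By~\eqref{e:LH}
and~\eqref{e:model}, each component is locally Lipschitz in time,
uniformly in $\nu\leq1$. So every sequence $\nu\to0$ has a subsequence
along which all components converge locally uniformly. The limit is a
weak solution of the inviscid system, which we call a \emph{vanishing
viscosity limit}.

\begin{thm}\label{t:inv}
Every vanishing viscosity limit $X$ has the following properties.
\begin{enumerate}
\item It satisfies~\eqref{e:attract}, where
$X_n^*=|f|^{1/2}k_n^{-1/3}\exp(i2^{n-1}\arg f)$.
\item For all $t>0$,
\[
\int_t^\infty\sup_n\bigl|k_n^{1/3}|X_n|-|f|^{1/2}\bigr|^4
\leq Ct^{-3}e^{-c\sqrt{|f|}\,t}.
\]
\item For a.e.\ $t$ the finite limit $\rho(t)=\lim_nk_n^{1/3}|X_n(t)|$
exists, and $\Pi_n(t)\to2^{-\beta/3}\rho(t)^3$. For all $0<s<t$,
\[
\tfrac12\|X(t)\|^2+2^{-\beta/3}\int_s^t\rho^3
=\tfrac12\|X(s)\|^2+\int_s^tf\cdot X_1.
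\]
\end{enumerate}
\end{thm}
\begin{proof}
By~\eqref{e:b}, $b_n(s)\to s$ uniformly as $\nu\to0$. So the stationary
solutions and the quantities $g_n$ converge to their counterparts for
$\nu=0$. Fatou's lemma gives statement~1, and also the bound on
$\int_t^\infty D$ in~\eqref{e:decay}. By Lemma~\ref{l:sum} with $\nu=0$,
\[
\bigl||Y_n|-|Y_{n-1}|\bigr|\leq e_n\leq C(\mu w)^{-n/4}D^{1/4}.
\]
Summing over $n$, we get statement~2 and the existence of $\rho(t)$
whenever $D(t)<\infty$. Moreover
\[
\bigl|\Pi_n-\mu|Y_n|^3\bigr|\leq\mu|Y_n|^2e_{n+1},\qquad
|\Pi_n|\leq C\bigl(|Y_0|+D^{1/4}\bigr)^3.
\]
Hence $\Pi_n\to\mu^{-1/2}\rho^3$ a.e., and we can pass to the limit in
the integral of~\eqref{e:balance} by dominated convergence.
\end{proof}

For small $\beta$ the Hamiltonian is an obstruction to this behaviour. It
cannot be seen in the real model, where $\cH=0$.

\begin{prp}\label{p:small}
Let $\beta<3/2$ and $\nu=f=0$. Let $X$ be a weak solution and
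$M(t)=\sup_n|Y_n(t)|$. If $M(0)<\infty$ and $\int_0^\infty M^4<\infty$,
then $\cH(X(0))=0$.
\end{prp}
\begin{proof}
Let $h_n=\im(Y_n^2\bar Y_{n+1})$ and
$J_n=\mu^n\im(Y_{n-1}^2Y_n\bar Y_{n+1})$. Then $\cH=\mu\sum_n2^{-n}h_n$,
$J_1=0$, and~\eqref{e:Y} gives $h_n'=2J_n-J_{n+1}$. Therefore
\[
\Bigl|\frac d{dt}\sum_{n\leq N}2^{-n}h_n\Bigr|=2^{-N}|J_{N+1}|
\leq\mu\,(\mu/2)^NM^4.
\]
As $\mu<2$, we get $|\cH(X(0))|=|\cH(X(t))|\leq\mu M(t)^3$ whenever
$M(t)<\infty$. The infimum of $M$ is zero.
\end{proof}

The nonlinearity is locally Lipschitz in the norm $\sup_nk_n|X_n|$. For
finitely supported $x$, the function $M$ is therefore bounded for a short
time, uniformly in $\nu$. So if $\beta<3/2$, statement~2 of
Theorem~\ref{t:inv} fails for $f=0$ and every such $x$ with
$\cH(x)\neq0$.

\section{An open set of models}\label{s:pert}

This section is independent of Sections~\ref{s:lyap}--\ref{s:inv}. All
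variables are real, and admissibility is not assumed. We now set $Y_n=0$
for $n\leq0$ and write the force separately. Fix $R\geq1$ and a quadratic
form $P$ in $2R+1$ variables, and let $|P|$ be the largest modulus of its
coefficients. With $P_n=P(Y_{n-R},\dots,Y_{n+R})$, consider
\begin{equation}\label{e:pert}
\dot Y_n=\mu^n(N_n+P_n-d_nY_n)+f\delta_{n1},\qquad
N_n=Y_{n-1}^2-Y_nY_{n+1},\qquad n\geq1.
\end{equation}
We call $P$ \emph{conservative} if $\sum_{n\in\Z}Y_nP_n=0$ for all
finitely supported sequences. In the variables $X$ we are adding
to~\eqref{e:model} the most general energy-conserving term of the form
$k_n\sum_{|i|,|j|\leq R}c_{ij}X_{n+i}X_{n+j}$. Examples are the Obukhov
term $Y_{n-1}Y_n-Y_{n+1}^2$ and the real GOY terms
$c_1Y_{n+1}Y_{n+2}+c_2Y_{n-1}Y_{n+1}+c_3Y_{n-2}Y_{n-1}$ with
$c_1+c_2+c_3=0$. Leray-Hopf solutions are defined and constructed as
before.

\begin{thm}\label{t:pert}
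Let $\beta\geq1$ and $\alpha\geq\beta/2$. There are $\eta,c,C>0$,
depending only on $\alpha,\beta,R$, with the following property. If $P$
is conservative and $|P|\leq\eta$, then for all $\nu>0$ and $f\geq0$
every Leray-Hopf solution of~\eqref{e:pert} satisfies
\[
\|X(t)\|^2\leq C(t^{-2}+f)\qquad\text{for all }t>0.
\]
If moreover $\nu\leq\sqrt f$, then
\[
cf^{3/2}\leq\liminf_{T\to\infty}\frac1T\int_0^T\eps(X)
\leq\limsup_{T\to\infty}\frac1T\int_0^T\eps(X)\leq Cf^{3/2}.
\]
\end{thm}

This includes the classical choice $k_n=2^n$, $\gamma_n=\nu k_n^2$. The
proof uses a functional $V$, no larger than a multiple of the energy,
which the nonlinearity can only increase.

Let $\delta\in(0,1)$ and $A=\delta^{-4}$, and define
\[
\ell(x,y)=\begin{cases}y|x|&xy\geq0,\\
y\,(|x|-\delta|y|)_+&xy<0,\end{cases}
\qquad
V=\sum_{n\geq1}\mu^{-n}\Bigl(\ell(Y_{n-1},Y_n)+\frac A2Y_n|Y_n|\Bigr).
\]
The function $\ell$ is locally Lipschitz and piecewise polynomial. Write
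$a_n=|Y_n|$, and let $I$ be the set of $n$ such that exactly one of
$Y_n,Y_{n+1}$ is negative. At $(Y_n,Y_{n+1})$ the partial derivatives of
the relevant polynomial are
\begin{equation}\label{e:ell}
(\ell_1,\ell_2)=\begin{cases}
(a_{n+1},\ a_n)&n\notin I,\\
(-a_{n+1},\ a_n-2\delta a_{n+1})&n\in I,\ a_n>\delta a_{n+1},\\
(0,\ 0)&n\in I,\ a_n\leq\delta a_{n+1}.
\end{cases}
\end{equation}
Two absolutely continuous functions have the same derivative a.e.\ on the
set where they agree, so the chain rule holds for a.e.\ time with these
values. The derivative of $V$ with respect to $Y_n$ is thus
$\mu^{-n}\zeta_n$, where
\[
\zeta_n=Aa_n+\ell_2(Y_{n-1},Y_n)+\tau\ell_1(Y_n,Y_{n+1}),\qquad
\tau:=1/\mu<3/4.
\]
Finally let
\[
\cG=\sum_{n\geq0}(a_n+a_{n+1})(Y_n-Y_{n+1})^2.
\]

\begin{lem}\label{l:virial}
If $\delta$ and then $\eta$ are chosen small enough, then for all
$Y\in l^3$,
\[
\sum_{n\geq1}\zeta_n(N_n+P_n)\geq c\,\cG.
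\]
\end{lem}
\begin{proof}
Let $M_n=\max_{|i|\leq R}a_{n+i}$ and
$\omega_n=\max_{|i|\leq R}|Y_{n+i}-Y_n|$. If $(j,j+1)$ is the pair in
this window with the largest jump, then $\omega_n\leq R|Y_j-Y_{j+1}|$ and
$M_n\leq(2R+1)(a_j+a_{j+1})$. Hence
\begin{equation}\label{e:window}
\sum_{n\geq0}M_n\omega_n^2\leq C\cG.
\end{equation}

\emph{Step 1. An inequality for the moduli.}
Write $(x,y,z)=(a_{n-1},a_n,a_{n+1})$ and
\[
F_n=x^3+(2\tau-1)xyz-\tau yz(y+z),\qquad
\cG^+=\sum_{n\geq0}(a_n+a_{n+1})(a_n-a_{n+1})^2.
\]
Note that $F_n=0$ for $n\leq0$, and that $\sum_nF_n$ is affine in $\tau$.
By shifting indices we find that its values at $\tau=0$ and $\tau=3/4$
are respectively
\begin{gather*}
\tfrac16\sum_{n\in\Z}(x+y+z)\bigl[(x-y)^2+(y-z)^2+(z-x)^2\bigr]
\geq\tfrac13\cG^+,\\
\tfrac14\sum_{n\in\Z}y\,(x-2y+z)^2\geq0.
\end{gather*}
Therefore $\sum_nF_n\geq\frac13(1-\frac43\tau)\cG^+$.

\smallskip\emph{Step 2. The dyadic term.}
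In this step constants do not depend on $\delta$. We have $N_n=x^2-yz$
for $n\notin I$ and $N_n=x^2+yz$ for $n\in I$. Hence
\[
\sum_{n\geq1}a_nN_n=2Q,\qquad Q:=\sum_{n\in I}a_n^2a_{n+1}.
\]
By homogeneity $(y+z)^3\leq C[(y+z)(y-z)^2+y^2z]$ for $y,z\geq0$, so
$\cG\leq C(\cG^++Q)$.

By~\eqref{e:ell}, $|\ell_2(Y_{n-1},Y_n)-x|\leq2\delta\omega_n$, and
clearly $|N_n|\leq CM_n\omega_n$. So replacing $\ell_2$ by $x$ changes
$\sum_n\zeta_nN_n$ by at most $C\delta\cG$. For $n\notin I$,
\[
(x+\tau\ell_1)N_n=(x+\tau z)(x^2-yz)=F_n+\tau z(x-y)^2\geq F_n.
\]
For $n\in I$, with $\chi$ the indicator of $y>\delta z$,
\[
(x+\tau\ell_1)N_n=(x-\tau\chi z)(x^2+yz)\geq F_n-\chi x^2z
\geq F_n-\delta x^3-\delta^{-4}y^2z.
\]
Indeed, if $\chi=1$, either $z\leq\delta x$ or $x<z/\delta<y/\delta^2$.
For $n\in I$ we also have $M_n\leq2\omega_n$, so
$\sum_{n\in I}x^3\leq C\cG$ by~\eqref{e:window}. Altogether,
\[
\sum_{n\geq1}\zeta_nN_n\geq c\,\cG^++(2A-\delta^{-4})Q-C\delta\cG.
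\]
We fix $\delta$ so small that the right-hand side is at least $c\,\cG$.

\smallskip\emph{Step 3. The perturbation.}
Testing the conservation property on long blocks of ones shows that
$P(1,\dots,1)=0$. Hence, for some numbers $q_i=O(|P|)$,
\[
P_n=Y_n\sum_{|i|\leq R}q_i(Y_{n+i}-Y_n)+O(|P|\omega_n^2).
\]
By~\eqref{e:ell}, $\zeta_n=(A+1+\tau)a_n+O(\omega_n)$. Taylor's formula
gives $a_{n+i}^3-a_n^3=3a_nY_n(Y_{n+i}-Y_n)+O(M_n\omega_n^2)$. Therefore
\[
\zeta_nP_n=\frac{A+1+\tau}3\sum_{|i|\leq R}q_i\,(a_{n+i}^3-a_n^3)
+O(|P|M_n\omega_n^2).
\]
When we sum over $n\geq1$ the main term telescopes, leaving only terms
$a_j^3\leq M_0\omega_0^2$ with $j\leq R$. By~\eqref{e:window},
$|\sum_n\zeta_nP_n|\leq C|P|\cG$. For small $\eta$ this is absorbed by
the bound of Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pert}]
Since $2\alpha\geq\beta$, we have
$\sum_na_n^3\leq\nu^{-1}\|X\|\,\eps(X)$, which is locally integrable in
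time. So the series defining $\|X\|^2$ and $V$ can be differentiated term
by term, and the conservation property extends to $l^3$ by density. In
particular the energy equality holds.

By~\eqref{e:ell}, $\zeta_1\geq(A-1/\delta)a_1\geq0$ and
$\sum_nd_n|\zeta_nY_n|\leq C\eps$. As $f\geq0$, Lemma~\ref{l:virial}
gives
\begin{equation}\label{e:V}
V'\geq c\,\cG-C\eps\qquad\text{a.e.}
\end{equation}
Summing the increments of $a_j^{3/2}$ and using the Cauchy-Schwarz
inequality, we get $a_n^3\leq Cn\,\cG$. Hence $\|X\|^3\leq C\cG$. Also
$|V|\leq C\|X\|^2$. For a large constant $B$, the function
$U=B\|X\|^2-V$ is therefore comparable with $\|X\|^2$, and
\[
U'\leq2BfX_1-(2B-C)\eps-c\,\cG\leq CfU^{1/2}-cU^{3/2}.
\]
This implies $U(t)\leq C(t^{-2}+f)$.

Let $\langle\cdot\rangle$ be the average over $[0,T]$, and let
$T\to\infty$. The energy equality gives
$\langle\eps\rangle=f\langle X_1\rangle+o(1)\leq Cf^{3/2}+o(1)$.
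Averaging the equation for $Y_1$, we obtain
\[
f\leq C\langle\|X\|^2\rangle+C\nu\langle\|X\|\rangle+o(1)
\leq C\langle\cG\rangle^{2/3}+C\nu\langle\cG\rangle^{1/3}+o(1).
\]
If $\nu\leq\sqrt f$, this forces
$\liminf\langle\cG\rangle\geq cf^{3/2}$. Since $V$ is bounded,
\eqref{e:V} gives $\langle\eps\rangle\geq c\langle\cG\rangle+o(1)$, and
the lower bound follows.
\end{proof}

\end{document}
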